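\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=RoyalBlue,citecolor=OliveGreen]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\adv}{\operatorname{Adv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rhosc}{\rho_{\mathrm{sc}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OU}{\mathcal U}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\bx}{\mathbf x}
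\newcommand{\by}{\mathbf y}

\title{Low-degree hardness rules out eigenvalue tests\\ by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Li proved that if a random symmetric matrix has vanishing advantage against the Gaussian orthogonal ensemble (GOE) at degree $C\log n$, then any fixed amount of Gaussian noise brings its spectrum within $o(1)$ of the GOE spectrum in total variation. Their proof goes through free convolution, eigenvalue rigidity, and homogenization of Dyson Brownian motion. We give a short proof that needs none of these. It also shows that $C=O(1/T)$ suffices at noise level $T\le1$, and that bounded advantage implies contiguity.

We drive the two spectra by the same Brownian motions and follow the largest distance between corresponding eigenvalues. Its rate of decrease is an integral of the kernel $(u-a)^{-2}$. Replacing the kernel by a polynomial below it turns this rate into a linear statistic of logarithmic degree, which the hypothesis controls. The distance therefore falls to $O(1/n)$ in constant time, and a Hermite truncation finishes the proof.
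\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The low-degree method predicts that a testing problem is computationally hard when polynomials of roughly logarithmic degree cannot separate the planted law from the null \cite{Hopkins,KWB}. Hopkins \cite{Hopkins} conjectured that this prediction is correct for symmetric problems once a little noise is added. The general conjecture is now known to be false; see \cite[Section~1]{ChenLi} for the counterexamples. One can still ask which families of tests a low-degree bound does exclude. Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel \cite{HKKLMT} took up this question and left the case of spectral methods open.

Chen and Li \cite{ChenLi} settled it for all tests that are functions of the eigenvalues, with the GOE as the null. Their argument first proves near-optimal rigidity for the noisy matrix, from a stability analysis of free convolution and the local law for deformed Wigner matrices \cite{LSSY}. It then propagates rigidity along a family of interpolating flows, adapts the bulk and edge homogenization theory of \cite{Bourgade,LandonXian} to these flows, and matches the slowest modes by a central limit theorem.

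In this paper we replace those steps by one deterministic inequality, Lemma~\ref{lem:drift}. The only facts about random matrices that we import are Dyson's equation for the eigenvalues and the Gaussian tail bound for the norm of a GOE matrix.

\subsection{Main results}

We keep the notation of \cite{ChenLi}. The GOE law $Q_n$ is that of a real symmetric $n\times n$ matrix $W$ with independent centered Gaussian entries $W_{ab}$, $a\le b$, of variance $(1+\delta_{ab})/n$. Given a law $P_n$ on real symmetric matrices, $\OU_tP_n$ is the law of $e^{-t/2}X+\sqrt{1-e^{-t}}\,W$, where $X\sim P_n$ and $W\sim Q_n$ are independent. The symbol $\spec$ denotes the increasingly ordered eigenvalues of a matrix, or their law when it is applied to a matrix law. When $P_n$ has finite moments of order $D$, its degree-$D$ advantage is
\[
\adv_{\le D}(Q_n,P_n):=\sup_q\frac{|\E_{P_n}q-\E_{Q_n}q|}{\sqrt{\Var_{Q_n}q}},
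\]
the supremum being over nonconstant real polynomials of degree at most $D$ in the entries. Our aim is a new proof of the following theorem.

\begin{theorem}[{Chen and Li \cite[Theorem~1.1]{ChenLi}}]
\label{thm:CL}
To each $T>0$ corresponds a constant $C>0$ with the following property. If laws $P_n$ satisfy $\adv_{\le D_n}(Q_n,P_n)=o(1)$ for some integers $D_n\ge C\log n$, then
\begin{equation}
d_{\mathrm{TV}}\bigl(\spec(\OU_TP_n),\spec(Q_n)\bigr)=o(1).
\label{eq:TV}
\end{equation}
\end{theorem}

The argument gives somewhat more at no extra cost.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C_0$ with the following property. Fix $T>0$, and suppose that $\adv_{\le D_n}(Q_n,P_n)=O(1)$ for some integers $D_n\ge C_0\log n/\min\{T,1\}$.
\begin{enumerate}[label=(\alph*)]
\item The laws $\spec(\OU_TP_n)$ are contiguous to the laws $\spec(Q_n)$. That is, any sequence of events whose probability tends to zero under the latter also has probability tending to zero under the former.
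\item If in addition $\adv_{\le L}(Q_n,P_n)=o(1)$ for every fixed $L$, then \eqref{eq:TV} holds.
\end{enumerate}
\end{theorem}

The advantage is nondecreasing in the degree, so part~(b) implies Theorem~\ref{thm:CL}. Chen and Li also construct examples in which eigenvectors succeed where eigenvalues fail. That is a separate result, and we do not revisit it.

\subsection{Consequences}

The corollaries in \cite[Section~1.2]{ChenLi} use Theorem~\ref{thm:CL} only through its statement, so they follow from our proof as well. Part~(a) adds a version of the first of them under bounded advantage, which is the hypothesis of Hopkins's conjecture.

\begin{corollary}
Suppose that $P_n$ satisfies the hypothesis of Theorem~\ref{thm:main} and is invariant under orthogonal conjugation. Then no test of the whole matrix distinguishes $\OU_TP_n$ from $Q_n$ with both error probabilities tending to zero.
\end{corollary}

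\begin{proof}
As observed in \cite{ChenLi}, both matrix laws are obtained from their spectral laws by a Haar rotation. Averaging a test over this rotation gives a $[0,1]$-valued function of the spectrum. If its mean tends to zero under the null, then by contiguity its mean tends to zero under the planted law.
\end{proof}

\subsection{Related work}

\paragraph{Rigorous consequences of low-degree bounds.}
The only earlier proof of Theorem~\ref{thm:CL} that we know is in \cite{ChenLi}, and we retain several of its ideas. These are the plan of coupling the spectra and then smoothing, the use of a trace of logarithmic degree to confine the spectrum, the transfer of second moments of Chebyshev statistics, and the comparison of Gaussians centered at diagonal matrices. Our last step discards a bad event and then splits into low and high degrees, as Hsieh et al.\ do for symmetric Boolean vectors \cite[Section~2.2]{HKKLMT}. Lemma~\ref{lem:harnack} is the Gaussian case of Wang's Harnack inequality \cite{Wang}.

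\paragraph{Dyson Brownian motion and maximum principles.}
Coupling two Dyson Brownian motions through their driving noise is due to Bourgade, Erd\H os, Yau, and Yin \cite{BEYY}. It is well known that their difference obeys a maximum principle; see \cite[Section~2.2]{BDLL}, where the kernel $(u-a)^{-2}$ also appears through the limiting equation. The quantitative maximum principles of \cite{Bourgade,LandonXian} start from rigidity. Lemma~\ref{lem:drift} is closer to the nonlinear maximum principle of Constantin and Vicol for the fractional Laplacian \cite[Theorem~2.1]{ConstantinVicol}. They cut off the kernel at a scale determined by the size of the maximum, and bound the resulting error by a weaker norm. Our contribution is to do this for the particle system with a polynomial in place of the cutoff, so that the error involves only what a low-degree bound controls.

\subsection{Organization and notation}

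Section~\ref{sec:overview} explains the argument, and Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:discrepancy} bounds linear statistics, Section~\ref{sec:coupling} constructs the coupling, and Section~\ref{sec:TV} proves Theorem~\ref{thm:main}.

\paragraph{Notation.}
From now on $C$ is an absolute constant whose value may vary, while numbered constants are fixed. For a function $f$ of a matrix, $\|f\|_p$ is its norm in $L^p(Q_n)$. The semicircle density is $\rhosc(u)=\frac1{2\pi}\sqrt{(4-u^2)_+}$, and $\|\bx\|_\infty=\max_j|x_j|$.

\section{Proof overview}
\label{sec:overview}

\subsection{Coupling the spectra}

The main step is to pair each noisy planted eigenvalue with a GOE eigenvalue at distance $O(1/n)$.

\begin{proposition}
\label{prop:coupling}
There is an absolute constant $C_1$ with the following property. Fix $\tau\in(0,1]$. Suppose that each $P_n$ has a density, and that $\adv_{\le D_n}(Q_n,P_n)=O(1)$ for some $D_n\ge C_1\tau^{-1}\log n$. Then there are couplings of $\bx\sim\spec(\OU_\tau P_n)$ and $\by\sim\spec(Q_n)$ such that
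\[
\lim_{B\to\infty}\ \limsup_{n\to\infty}\ \Pp\{\|\bx-\by\|_\infty>B/n\}=0.
\]
\end{proposition}

Run both spectra with the same Brownian motions, and let $m=\|\bx-\by\|_\infty$. If the maximum is attained at $x_i=y_i+m$, then Dyson's equation gives
\[
-\dot m\ \ge\ \frac1n\sum_{j\ne i}\int_{x_j}^{y_j+m}\frac{du}{(u-x_i)^2},
\]
and every interval of integration is positively oriented. So we may replace the kernel by any polynomial $\phi'$ below it, obtaining $-\dot m\ge\frac1n\sum_j[\phi(y_j+m)-\phi(x_j)]$. This is a difference of two low-degree linear statistics, and each is close to its semicircle value. A squared divided difference of the $k$th Chebyshev polynomial makes the right side at least a constant times $km$.

Three things limit $k$. The polynomial must stay bounded up to distance $m$ from $[-2,2]$, the gain $km$ must exceed the fluctuation $k^{O(1)}/n$ of the statistics, and $k$ cannot exceed the available degree $K$. Taking the largest permitted $k$ gives, at most times,
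\[
-\dot m\ \gtrsim\ m\cdot\min\bigl\{m^{-1/2},\ (nm)^{1/7},\ K\bigr\}.
\]
Under this inequality, $m$ passes from $\delta$ to $B/n$ in time $O(\delta^{1/2}+B^{-1/7}+K^{-1}\log n)$. All three terms are small when $K$ is a large multiple of $\log n$, $B$ is large, and the initial distance $\delta$ is a small constant. Since $m$ never increases, the exceptional times do no harm.

\subsection{From the coupling to total variation}

Two spectra within $B/n$ of each other are at bounded distance in the natural units of the Gaussian noise. After more noise, and outside an event of small probability, the planted spectral law therefore has a density that is bounded in $L^2$ independently of $n$. Further noise suppresses its Hermite components above a large constant degree, and the hypothesis handles the components below that degree.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Gaussian facts and the low-degree advantage}

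In coordinates orthonormal for the Frobenius norm $\|\cdot\|_F$, the law $Q_n$ is $N(0,(2/n)I)$. We let $\OU_t$ act on functions by $\OU_tf(X)=\E f(e^{-t/2}X+\sqrt{1-e^{-t}}\,W)$. These operators form a semigroup that preserves $Q_n$ and commutes with orthogonal conjugation. We use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Hermite} The operator $\OU_t$ multiplies the degree-$d$ Hermite component of a function by $e^{-dt/2}$. A polynomial $q$ of degree at most $L$ satisfies $\|q\|_4\le3^{L/2}\|q\|_2$ \cite[Chapters~9 and~11]{ODonnell}.
\item\label{F:Poincare} A polynomial $F$ satisfies $\|F-\E_{Q_n}F\|_4\le Cn^{-1/2}\bigl\|\,\|\nabla F\|_F\bigr\|_4$. This is the Gaussian Poincar\'e inequality in $L^4$ \cite[Theorem~2.2]{Pisier}.
\item\label{F:norm} For $s\ge0$, we have $Q_n\{\|W\|_\op>2+s\}\le2e^{-ns^2/4}$ \cite[Theorem~II.11]{DavidsonSzarek}.
\item\label{F:Dyson} Let $\beta_1,\dots,\beta_n$ be independent standard Brownian motions. From any strictly increasing initial vector, the system
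\begin{equation}
dx_i=\sqrt{\frac2n}\,d\beta_i+\Bigl(\frac1n\sum_{j\ne i}\frac1{x_i-x_j}-\frac{x_i}2\Bigr)dt
\label{eq:Dyson}
\end{equation}
has a unique strong solution, whose coordinates almost surely never collide. If $\mu$ is a matrix law with a density and $\bx(0)\sim\spec(\mu)$ is independent of the $\beta_i$, then $\bx(t)\sim\spec(\OU_t\mu)$. This is \cite[Theorem~4.3.2 and Lemma~4.3.3]{AGZ}, applied to $e^{t/2}\bx(t)$ with time parameter $e^t-1$.
\end{enumerate}
By \ref{F:Hermite}, $\OU_t$ preserves the null mean of a polynomial and increases neither its degree nor its null variance. Hence
\begin{equation}
\adv_{\le D}(Q_n,\OU_tP_n)\le\adv_{\le D}(Q_n,P_n).
\label{eq:contraction}
\end{equation}
Applying this to a square, we get
\begin{equation}
\E_{\OU_tP_n}q^2\le\|q\|_2^2+\adv_{\le D}(Q_n,P_n)\,\|q\|_4^2\qquad\text{whenever }2\deg q\le D.
\label{eq:square}
\end{equation}

\subsection{Chebyshev polynomials}

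We normalize the Chebyshev polynomials for the interval $[-2,2]$ by
\[
\sT_k(z+z^{-1})=z^k+z^{-k},\qquad\sU_k(z+z^{-1})=z^k+z^{k-2}+\dots+z^{-k}.
\]
Both families satisfy $p_1(u)=u$ and $p_{k+1}(u)=up_k(u)-p_{k-1}(u)$. Also $\sT_k'=k\sU_{k-1}$ and $\sT_{2k}=\sT_k^2-2$, and the $\sU_k$ are orthonormal with respect to $\rhosc$. For either family and $k\ge1$,
\begin{equation}
\frac{p_k(u)-p_k(a)}{u-a}=\sU_{k-1}(u)+\sum_{l=1}^{k-1}p_l(a)\,\sU_{k-1-l}(u),
\label{eq:divided}
\end{equation}
because both sides solve $r_{k+1}=ur_k-r_{k-1}+p_k(a)$ with $r_0=0$ and $r_1=1$. In particular, $\sU_k'=\sum_{l=0}^{k-1}\sU_l\sU_{k-1-l}$.

Write a real number as $u=z+z^{-1}$ with $|z|\ge1$. Then $|z|=1$ if $|u|\le2$. Otherwise $|u|=2\cosh\alpha\ge2+\alpha^2$ with $|z|=e^\alpha$. The formulas above therefore give, for $k\ge1$,
\begin{equation}
\max\Bigl\{\frac{|\sT_k(u)|}2,\ \frac{|\sT_k'(u)|}{k^2},\ \frac{|\sU_k'(u)|}{k^3}\Bigr\}\le\exp\Bigl(k\sqrt{(|u|-2)_+}\Bigr).
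\label{eq:growth}
\end{equation}

\section{Linear statistics from bounded advantage}
\label{sec:discrepancy}

In this section we summarize the low-degree information about a spectrum in a single number. For $\bx\in\R^n$ and an integer $K\ge1$, put
\[
S_k(\bx):=\sum_{j=1}^n\sU_k(x_j),\qquad R_K(\bx):=\sum_{k=1}^{2K}k^{-6}|S_k(\bx)|.
\]
We also regard $S_k$ as the degree-$k$ polynomial $X\mapsto\Tr\sU_k(X)$. A polynomial $\phi$ of degree $d\le2K$ can be written as $\sum_{k\le d}b_k\sU_k$, where $b_0=\int\phi\rhosc$ and $|b_k|\le\max_{[-2,2]}|\phi|$ by orthonormality. Consequently,
\begin{equation}
\Bigl|\frac1n\sum_{j=1}^n\phi(x_j)-\int\phi\rhosc\Bigr|\le\frac{d^6R_K(\bx)}n\max_{[-2,2]}|\phi|.
\label{eq:quadrature}
\end{equation}

We first show that $R_K$ is typically bounded.

\begin{lemma}
\label{lem:discrepancy}
Let $n$ be larger than an absolute constant, let $2K\le n^{1/10}$, and suppose that $\adv_{\le4K}(Q_n,P_n)\le M$. Then $\E R_K(\bx)\le C\sqrt{1+M}$ for $\bx\sim\spec(\OU_tP_n)$, for every $t\ge0$. In particular, this holds for $\bx\sim\spec(Q_n)$.
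\end{lemma}

\begin{proof}
By \eqref{eq:square}, $\E|S_k(\bx)|\le\sqrt{1+M}\,\|S_k\|_4$ for $k\le2K$. So it suffices to prove that $\|S_k\|_4\le Ck^4$ for $1\le k\le n^{1/10}$. Let $a_k=\E_{Q_n}S_k$.

\emph{Fluctuations.} Put $\xi=(\|W\|_\op-2)_+$. Since $k\sqrt\xi\le1+k^2\xi\le1+\sqrt n\,\xi$, the bound \eqref{eq:growth} gives $\|\sU_k'(W)\|_\op\le k^3e^{1+\sqrt n\xi}$. By \ref{F:norm}, the right side has $L^4$ norm at most $Ck^3$. The gradient of $S_k$ at $W$ is $\sU_k'(W)$, whose Frobenius norm is at most $\sqrt n\,\|\sU_k'(W)\|_\op$. Using \ref{F:Poincare}, we obtain an absolute constant $C_2\ge1$ such that
\[
\|S_k-a_k\|_4\le C_2k^3,\qquad\frac1n\bigl|\E\Tr\sU_k'(W)\bigr|\le C_2k^3.
\]

\emph{Means.} Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $W$. Gaussian integration by parts gives the usual loop equation
\[
\E\Tr\bigl(Wp(W)\bigr)=\frac1n\E\sum_{i,j}\frac{p(\lambda_i)-p(\lambda_j)}{\lambda_i-\lambda_j}+\frac1n\E\Tr p'(W)
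\]
for every polynomial $p$, where the terms with $i=j$ are read as $p'(\lambda_i)$. Take $p=\sU_k$ with $k\ge2$. The left side is $a_{k+1}+a_{k-1}$. By \eqref{eq:divided}, the double sum is $\sum_{l=0}^{k-1}S_lS_{k-1-l}$, and $S_0=n$. Hence
\[
a_{k+1}=a_{k-1}+\frac1n\sum_{l=1}^{k-2}\E_{Q_n}[S_lS_{k-1-l}]+\frac1n\E\Tr\sU_k'(W).
\]
We have $a_1=0$ and $a_2=1$. Suppose that $|a_l|\le2C_2l^4$ for all $1\le l\le k$, where $2\le k\le n^{1/10}$. Then $\|S_l\|_2\le3C_2k^4$ for these $l$, and for large $n$,
\[
|a_{k+1}|\le2C_2(k-1)^4+9C_2^2k^9/n+C_2k^3\le2C_2(k+1)^4.
\]
By induction, $\|S_k\|_4\le3C_2k^4$ throughout the required range.
\end{proof}

A bound on $R_K$ already makes two spectra close on the macroscopic scale. This will be the starting point for the dynamics.

\begin{lemma}
\label{lem:initial}
Fix $\theta\in(0,1]$ and $A\ge1$, and let $K=\lceil\theta^{-1}\log n\rceil$. For all large $n$, any two increasing vectors $\bx,\by\in\R^n$ with $R_K(\bx),R_K(\by)\le A$ satisfy $\|\bx-\by\|_\infty\le4\theta^2$.
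\end{lemma}

\begin{proof}
Applying \eqref{eq:quadrature} to $\sT_K^2$ gives $\sum_j\sT_K(x_j)^2\le4n+4(2K)^6A\le n^2$ for large $n$. If $|x_j|=2\cosh\alpha$ with $\alpha>0$, then $e^{K\alpha}\le|\sT_K(x_j)|\le n$, so $\alpha\le\theta$. Thus $\|\bx\|_\infty\le2\cosh\theta\le2+2\theta^2$, and the same is true of $\by$.

Suppose that the lemma fails along a sequence of $n$, at indices $i=i(n)$. We may assume that $i/n$ converges to some $p\in[0,1]$. By \eqref{eq:quadrature}, the empirical measures of $\bx$ and $\by$ converge to the semicircle law in moments, and hence weakly. If $0<p<1$, then $x_i$ and $y_i$ both converge to its $p$-quantile. If $p=1$, then all their limit points lie in $[2,2+2\theta^2]$, and the case $p=0$ is symmetric. In each case $\limsup|x_i-y_i|\le2\theta^2$, a contradiction.
\end{proof}

\section{Coupling the spectra by a maximum principle}
\label{sec:coupling}

In this section we prove Proposition~\ref{prop:coupling}. We first bound the drift of the most displaced particle for a fixed pair of configurations, and then integrate the bound in time.

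\subsection{The drift of the extremal particle}

Let $\bx,\by\in\R^n$ be strictly increasing, put $m=\|\bx-\by\|_\infty$, and suppose that $x_i-y_i=m$. For $j\ne i$ we have $x_j\le y_j+m$. These two points lie on the same side of $x_i=y_i+m$, namely to its left if $j<i$ and to its right if $j>i$. Therefore
\begin{equation}
\Delta_i(\bx,\by):=\frac1n\sum_{j\ne i}\Bigl(\frac1{y_i-y_j}-\frac1{x_i-x_j}\Bigr)
=\frac1n\sum_{j\ne i}\int_{x_j}^{y_j+m}\frac{du}{(u-x_i)^2}\ \ge\ 0.
\label{eq:drift}
\end{equation}
The next lemma makes this positivity quantitative.

\begin{lemma}
\label{lem:drift}
There is an absolute constant $c_0\in(0,1)$ with the following property. In the setting above, suppose that $m>0$ and that, for some $A\ge1$ and some integer $K\ge1$,
\begin{equation}
R_K(\bx)\le A,\qquad R_K(\by)\le A,\qquad\min\{\|\bx\|_\infty,\|\by\|_\infty\}\le2+K^{-2}.
\label{eq:good}
\end{equation}
Put $\kappa(m):=\min\{c_0m^{-1/2},\,c_0(nm/A)^{1/7},\,K\}$. If $\kappa(m)\ge1$, then $\Delta_i(\bx,\by)\ge c_0\,m\,\kappa(m)$.
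\end{lemma}

\begin{proof}
Let $k=\lfloor\kappa(m)\rfloor$ and $a=x_i$. Both $m$ and $K^{-2}$ are at most $k^{-2}$. So the interval $J=[-2-3k^{-2},2+3k^{-2}]$ contains $[-2,2+m]$ and all the points $x_j$ and $y_j+m$. Define the polynomials
\[
w(u):=\Bigl(\frac{\sT_k(u)-\sT_k(a)}{u-a}\Bigr)^2,\qquad\phi(u):=\int_0^uw(v)\,dv.
\]

\emph{Size of $w$.} By \eqref{eq:growth}, $|\sT_k|\le C$ and $|\sT_k'|\le Ck^2$ on $J$. Since $a\in J$, it follows that
\begin{equation}
0\le w(u)\le C\min\{(u-a)^{-2},k^4\}\quad\text{on }J,\qquad\max_J|\phi|\le\int_Jw\le Ck^2.
\label{eq:w-upper}
\end{equation}

\emph{Mass of $w$.} We have $\sT_l^2+\sT_{2l}^2=\sT_l^2+(\sT_l^2-2)^2\ge7/4$ on all of $\R$. Summing this over $1\le l\le(k-1)/2$ uses each of $\sT_1^2,\dots,\sT_{k-1}^2$ at most twice. By \eqref{eq:divided} and orthonormality,
\[
\int w\rhosc=1+\sum_{l=1}^{k-1}\sT_l(a)^2\ge1+\frac78\cdot\frac{k-2}2\ge\frac k3.
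\]
The density satisfies $|\rhosc(u-h)-\rhosc(u)|\le\sqrt h$ for $h\ge0$. With \eqref{eq:w-upper}, this gives
\begin{equation}
\int\bigl[\phi(u+m)-\phi(u)\bigr]\rhosc(u)\,du=\int_0^m\!\!\int_Jw(u)\rhosc(u-h)\,du\,dh\ge m\Bigl(\frac k3-Ck^2\sqrt m\Bigr).
\label{eq:w-lower}
\end{equation}

\emph{Replacing the kernel.} By \eqref{eq:drift} and \eqref{eq:w-upper},
\[
C\Delta_i(\bx,\by)\ge\frac1n\sum_{j\ne i}\int_{x_j}^{y_j+m}w=\frac1n\sum_{j=1}^n\phi(y_j+m)-\frac1n\sum_{j=1}^n\phi(x_j),
\]
where we could restore the term $j=i$ because it is zero. The polynomials $\phi(\cdot+m)$ and $\phi$ have degree less than $2k\le2K$, and are bounded by $Ck^2$ on $[-2,2]$. So \eqref{eq:quadrature} replaces each average by its semicircle integral at a cost of at most $CAk^8/n$. By \eqref{eq:w-lower} and the definition of $\kappa$,
\[
C\Delta_i(\bx,\by)\ge km\Bigl(\frac13-Ck\sqrt m-\frac{CAk^7}{nm}\Bigr)\ge km\Bigl(\frac13-Cc_0-Cc_0^7\Bigr).
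\]
None of the constants $C$ depends on $c_0$, and $k\ge\kappa(m)/2$. The lemma follows by taking $c_0$ small.
\end{proof}

\subsection{Proof of the coupling estimate}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Put $\theta=c_0^2\tau/25$ and $K=\lceil\theta^{-1}\log n\rceil$. With $C_1=200c_0^{-2}$ we have $4K\le D_n$ for $n\ge3$, so $\adv_{\le4K}(Q_n,P_n)\le M$ for some fixed $M$ and all large $n$. Take independent $\bx(0)\sim\spec(P_n)$ and $\by(0)\sim\spec(Q_n)$. Solve \eqref{eq:Dyson} from both with the same Brownian motions, independent of the initial pair. By \ref{F:Dyson}, $\bx(t)\sim\spec(\OU_tP_n)$ and $\by(t)\sim\spec(Q_n)$ for each $t$. We show that $(\bx(\tau),\by(\tau))$ is the required coupling.

\emph{The distance never increases.} The noise cancels in $\bx-\by$, which is therefore continuously differentiable. So $m(t):=\|\bx(t)-\by(t)\|_\infty$ is Lipschitz on $[0,\tau]$. Let $t\in(0,\tau)$ be a point of differentiability of $m$. Exchanging the names of $\bx$ and $\by$ if necessary, choose $i$ with $x_i(t)-y_i(t)=m(t)$. The function $m-(x_i-y_i)$ has a minimum at $t$, so its derivative vanishes there. By \eqref{eq:Dyson} and \eqref{eq:drift},
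\begin{equation}
-\dot m(t)=\tfrac12m(t)+\Delta_i(\bx(t),\by(t))\ge0.
\label{eq:ODE}
\end{equation}

\emph{Most times are good.} Fix $A\ge1$. Let $\mathcal G$ be the set of $t\in[0,\tau]$ at which $(\bx(t),\by(t))$ satisfies \eqref{eq:good}, a condition that is symmetric in the two vectors. By Lemma~\ref{lem:discrepancy}, Markov's inequality, and \ref{F:norm}, each fixed $t\in[0,\tau]$ satisfies
\[
\Pp\{t\notin\mathcal G\}\le\eta_n:=C\sqrt{1+M}/A+2e^{-n/(4K^4)}.
\]
The expected length of $[0,\tau]\setminus\mathcal G$ is thus at most $\tau\eta_n$. With probability at least $1-3\eta_n$, we have $0\in\mathcal G$ and $|\mathcal G|\ge\tau/2$. We work on this event, where Lemma~\ref{lem:initial} gives $m(0)\le4\theta^2$ for large $n$.

\emph{Integrating in time.} Put $B=A\theta^{-7}$, and suppose that $m(\tau)>B/n$. Then $B/n<m(t)\le4\theta^2$ for all $t\in[0,\tau]$, and so $\kappa(m(t))\ge1$ because $2\theta\le c_0$. By \eqref{eq:ODE} and Lemma~\ref{lem:drift}, $-\dot m\ge c_0m\kappa(m)$ almost everywhere on $\mathcal G$, while $-\dot m\ge0$ almost everywhere else. Hence
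\begin{align*}
\frac{c_0\tau}2\le\int_0^\tau\frac{-\dot m}{m\,\kappa(m)}\,dt
&\le\int_{B/n}^{4\theta^2}\Bigl(\frac{v^{1/2}}{c_0}+\frac1{c_0}\Bigl(\frac A{nv}\Bigr)^{1/7}+\frac1K\Bigr)\frac{dv}v\\
&\le\frac{4\theta}{c_0}+\frac7{c_0}\Bigl(\frac AB\Bigr)^{1/7}+\frac{\log n}K
\le\frac{12\theta}{c_0}=\frac{12}{25}\,c_0\tau,
\end{align*}
which is impossible. Therefore $\limsup_n\Pp\{m(\tau)>A\theta^{-7}/n\}\le C\sqrt{1+M}/A$. The coupling does not depend on $A$, so letting $A\to\infty$ completes the proof.
\end{proof}

\section{From the coupling to total variation}
\label{sec:TV}

Call a function of a symmetric matrix \emph{invariant} if orthogonal conjugation leaves it unchanged. Such a function depends only on the spectrum, and we write $h(\bx)$ for $h(\diag\bx)$. The following lemma bounds smoothed functions on the event that the coupling succeeds.

\begin{lemma}
\label{lem:harnack}
Let $(\bx,\by)$ be a random pair with $\by\sim\spec(Q_n)$, and let $\mathcal E_B=\{\|\bx-\by\|_\infty\le B/n\}$. For $\tau>0$ and every invariant $h\in L^2(Q_n)$,
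\[
\E\bigl[|\OU_\tau h(\bx)|\,\mathbf 1_{\mathcal E_B}\bigr]\le e^{B^2/(4\tau)}\|h\|_2.
\]
\end{lemma}

\begin{proof}
Adding noise for time $\tau$ to $\diag\bx$ and to $\diag\by$ produces two Gaussian laws. They have the common covariance $2(1-e^{-\tau})I/n$, and their means differ by $e^{-\tau/2}\diag(\bx-\by)$. Under the second law, the second moment of their likelihood ratio is
\[
\exp\Bigl(\frac{n\sum_j(x_j-y_j)^2}{2(e^\tau-1)}\Bigr),
\]
which is at most $e^{B^2/(2\tau)}$ on $\mathcal E_B$. On this event, Cauchy--Schwarz gives
\[
|\OU_\tau h(\bx)|\le e^{B^2/(4\tau)}\bigl(\OU_\tau(h^2)(\by)\bigr)^{1/2}.
\]
Since $\OU_\tau(h^2)$ is invariant, $\E\,\OU_\tau(h^2)(\by)=\E_{Q_n}h^2$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\min\{T,1\}/4$ and $C_0=4C_1$. The law $\OU_{T-3\tau}P_n$ has a density, and by \eqref{eq:contraction} it inherits the hypotheses on $P_n$. So we may assume that $P_n$ has a density and prove the conclusions for $\OU_{3\tau}P_n$. Let $(\bx,\by)$ be the coupling of Proposition~\ref{prop:coupling}. For a Borel set $\mathcal S\subset\R^n$, let $f(X)=\mathbf 1\{\spec(X)\in\mathcal S\}$ and $g=\OU_{2\tau}f$. The probability of $\mathcal S$ is $\E g(\bx)$ under $\spec(\OU_{3\tau}P_n)$, and $\E_{Q_n}f$ under $\spec(Q_n)$.

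\emph{Part (a).} Since $0\le g\le1$, Lemma~\ref{lem:harnack} with $h=\OU_\tau f$ gives
\[
\E g(\bx)\le\Pp(\mathcal E_B^c)+e^{B^2/(4\tau)}(\E_{Q_n}f)^{1/2}.
\]
For a sequence of sets with $\E_{Q_n}f\to0$, let $n\to\infty$ and then $B\to\infty$.

\emph{Part (b).} Fix $L$ and put $\varepsilon_n=\adv_{\le2L}(Q_n,P_n)=o(1)$. Let $f_{\le L}$ be the orthogonal projection of $f$ in $L^2(Q_n)$ onto the polynomials of degree at most $L$. It is invariant, because conjugation preserves both $Q_n$ and the degree. Decompose
\[
g=q+\OU_\tau h,\qquad q:=\OU_{2\tau}f_{\le L},\qquad h:=\OU_\tau(f-f_{\le L}).
\]
By \ref{F:Hermite}, $q$ is an invariant polynomial of degree at most $L$ with $\E_{Q_n}q=\E_{Q_n}f$ and $\|q\|_2\le1$, and $\|h\|_2\le e^{-\tau L/2}$. By \eqref{eq:contraction}, \eqref{eq:square}, and \ref{F:Hermite},
\[
|\E q(\bx)-\E_{Q_n}f|\le\varepsilon_n,\qquad\E q(\bx)^2\le1+3^L\varepsilon_n.
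\]
On $\mathcal E_B$ we bound $g-q=\OU_\tau h$ by Lemma~\ref{lem:harnack}. On its complement we use $|g-q|\le1+|q|$ and Cauchy--Schwarz. Altogether,
\[
|\E g(\bx)-\E_{Q_n}f|\le\varepsilon_n+e^{B^2/(4\tau)-\tau L/2}+\Pp(\mathcal E_B^c)^{1/2}\Bigl(1+\sqrt{1+3^L\varepsilon_n}\Bigr).
\]
The right side does not depend on $\mathcal S$, so it bounds the total variation distance. Letting $n\to\infty$, then $L\to\infty$, and finally $B\to\infty$ proves \eqref{eq:TV}.
\end{proof}

\section*{Use of AI tools}
The proof and the text were produced by Claude, an AI model. They have not been refereed.

\end{document}
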